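\documentclass{amsart}
\usepackage{amssymb,enumerate}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\PP{\mathsf P}
\def\dd{\mathrm d}
\def\ee{\mathrm e}
\def\ii{\mathrm i}
\newcommand{\SpN}{\mathrm{Sp}_{N}(\R)}
\newcommand{\spN}{\mathfrak{sp}_{N}(\R)}
\newcommand{\Ho}{H(\omega)}
\newcommand{\Hl}{H_{\ell}(\omega)}
\newcommand{\dO}{d_{\mathcal O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}

\begin{document}

\title[A short proof of localization]{A short proof of localization for matrix-valued Anderson models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Boumaza's criterion for spectral and dynamical localization of continuous random Schr\"odinger operators on $L^2(\R)\otimes\C^N$. The only input from the theory of random matrices is a classical, qualitative theorem on Lyapunov exponents at a fixed energy. From it we deduce that, with high probability, no solution of the eigenvalue equation is large at both of two given distant points. Localization follows by summing this inequality over the eigenfunctions. The proof needs no regularity of the density of states, no Wegner estimate and no multiscale analysis, and it quotes no large deviation theorem. It also improves the decay of the Hilbert--Schmidt kernel from sub-exponential to exponential.
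\end{abstract}

\maketitle

\section{Introduction: models and results}\label{sec_intro}

Fix an integer $N\geq1$ and a length $\ell>0$. This paper concerns the random operator
\begin{equation}\label{model}
\Ho=-\frac{\dd^2}{\dd x^2}\otimes I_N+V_\omega(x),\qquad V_\omega(x)=\sum_{n\in\Z}V_\omega^{(n)}(x-\ell n),
\end{equation}
on $L^2(\R)\otimes\C^N$, with domain $H^2(\R)\otimes\C^N$. The $V^{(n)}_\omega$ are \emph{i.i.d.} random functions on a complete probability space $(\Omega,\mathcal A,\PP)$. They vanish outside $[0,\ell]$, their values are real symmetric matrices, and $\|V_\omega(x)\|\leq M$ for a constant $M$. Their law may be singular. We write $\Sigma$ for the almost sure spectrum and $\Pi_\omega(\cdot)$ for the spectral projections of $\Ho$.

Let $\mathbf 1_x$ be the indicator function of $[x-\ell,x+\ell]$, let $\langle x\rangle=(1+x^2)^{1/2}$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. We use the three notions of localization of \cite{Bou09}.

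\begin{defi}
Let $I$ be an open interval which meets $\Sigma$. In $I$, the operator $\Ho$ has:
\begin{itemize}
\item[(i)] \emph{exponential localization} (EL) if, almost surely, its spectrum in $I$ is pure point and each eigenfunction $\psi$ with eigenvalue in $I$ satisfies $\|\mathbf 1_x\psi\|\leq C\ee^{-m|x|}$ for some $C,m>0$;
\item[(ii)] \emph{strong dynamical localization} (SDL) if, for all compact intervals $K\subset I$, all compactly supported $\psi\in L^2(\R)\otimes\C^N$ and all $n\geq0$,
$$\E\Big(\sup_{t\in\R}\big\|\langle x\rangle^{n/2}\Pi_\omega(K)\ee^{-\ii t\Ho}\psi\big\|^2\Big)<\infty;$$
\item[(iii)] \emph{strong sub-exponential HS-kernel decay} (SSEHSKD) if, for all compact intervals $K\subset I$, all $\zeta\in(0,1)$ and all $x,y\in\Z$,
$$\E\Big(\sup_{|f|\leq1}\big\|\mathbf 1_x\Pi_\omega(K)f(\Ho)\mathbf 1_y\big\|_2^2\Big)\leq C_{K,\zeta}\,\ee^{-|x-y|^\zeta},$$
where the supremum runs over Borel functions.
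\end{itemize}
A property holds in a compact interval if it holds in an open interval containing it.
\end{defi}

Let $G(E)$ be the F\"urstenberg group of $\Ho$ at energy $E$. Its definition, and those of contraction and strong irreducibility, are recalled in Section \ref{sec_lyap}. Our purpose is to give a simple proof of the following criterion.

\begin{thm}[Boumaza {\cite[Theorem 1]{Bou09}}]\label{thm_main}
Let $I$ be a compact interval which meets $\Sigma$. Suppose that $G(E)$ is $p$-contracting and $L_p$-strongly irreducible for all $p\in\{1,\dots,N\}$ and all $E$ in an open interval $\tilde I\supset I$. Then $\Ho$ has (EL), (SDL) and (SSEHSKD) in $I$.
\end{thm}

The proof uses only $p=N$ and gives exponential decay in expectation.

\begin{thm}\label{thm_exp}
Let $I$ be a compact interval such that $G(E)$ is $N$-contracting and $L_N$-strongly irreducible for all $E\in I$. There are constants $C,c>0$ with the following properties.
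\begin{itemize}
\item[(i)] Almost surely, the range of $\Pi_\omega(I)$ has an orthonormal basis of eigenfunctions, and each eigenfunction $\psi$ with eigenvalue in $I$ satisfies $\|\mathbf 1_x\psi\|\leq C_{\omega,\psi}\,\ee^{-c|x|}$.
\item[(ii)] For all $x,y\in\R$,
$$\E\Big(\sup_{|f|\leq1}\big\|\mathbf 1_x\Pi_\omega(I)f(\Ho)\mathbf 1_y\big\|_2^2\Big)\leq C\ee^{-c|x-y|}.$$
\end{itemize}
\end{thm}

The proof has three parts. Informally, a point is a \emph{barrier} at energy $E$ and scale $n$ if every solution at energy $E$ is exponentially smaller there than at some point within distance $n$.
\begin{enumerate}[1.]
\item At a fixed energy, a given point fails to be a barrier with probability at most $\ee^{-bn}$. A barrier remains effective when the energy moves by $\ee^{-\kappa n}$. Here $b$ is small and $\kappa$ is large.
\item The probability that $r$ independent points all fail is at most $\ee^{-rbn}$. For a fixed large $r$, this allows a union bound over $\ee^{\kappa n}$ energies. So a given point $x$ lies between two barriers at \emph{every} energy, and a solution can be large at $x$ only if its energy is exponentially close to one of the $O(n)$ eigenvalues of a box around $x$. By independence, a distant point $y$ is a barrier at all these eigenvalues, at a scale which is a small multiple of $n$. The solution is then small at $y$.
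\item We sum the resulting inequality over the eigenfunctions.
\end{enumerate}

The proof in \cite{Bou09} follows the route of \cite{CKM87,KLS90,DSS02}. It passes through H\"older continuity of the Lyapunov exponents and of the integrated density of states, a Wegner estimate, regularity of the invariant measures, large deviations for matrix coefficients, and the bootstrap multiscale analysis of \cite{GK01}. For the scalar lattice model, proofs without multiscale analysis were later given in \cite{BDF19,JZ19,GoK21}, and exponential decay in expectation was obtained in \cite{GZ20}.

The closest earlier work, and the simplest proof we know for $N>1$, is that of Macera and Sodin \cite{MS22} for lattice operators. They quote a large deviation theorem, uniform in the energy, for the singular values of the transfer matrices, and they prove a Wegner-type estimate. They then exclude double resonances by using that the Green function is rational in $E$, which is not the case in the continuum, and they conclude by iterating the resolvent identity. None of these steps is needed here: the only estimate on matrix products is the crude one-sided bound of Lemma \ref{lem_lagr}, which we prove. On the other hand, \cite{MS22} identifies the decay rate with the smallest positive Lyapunov exponent. Theorem \ref{thm_main} asserts no particular rate, and our constant $c$ is far from optimal.

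Several ideas below are borrowed. The use of a small negative moment in Lemma \ref{lem_lagr} goes back to Le Page, see \cite[Lemma 5.1]{CKM87}, and it also appears in \cite{Bou09}. The least expansion on a Lagrangian subspace is used in \cite{MS22}, following \cite{KLS90}. Enclosing a point by good regions for all energies of a fine net is a one-dimensional form of the first spectral reduction of Bourgain and Kenig \cite{BK05}, see also \cite[Section 6]{GK13}. Testing one box at the eigenvalues of an independent one comes from \cite{FMSS85,DK89}. Our contribution is the way these are combined. In Lemma \ref{lem_barrier} and again in Proposition \ref{prop_two} we use two lengths, one a small fixed multiple of the other, so that Gronwall's bound on the short length is absorbed by the gain on the long one.

Section \ref{sec_transfer} contains the estimates at a fixed energy, and Section \ref{sec_two} the estimate at two points. Theorems \ref{thm_main} and \ref{thm_exp} are proved in Section \ref{sec_proof}. Section \ref{sec_example}, which is not needed for these proofs, applies them to the example studied in \cite{Bou09}.

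\section{Growth of the products of transfer matrices}\label{sec_transfer}

In this section we fix the notation, state the theorem that we quote, and show that barriers are likely at a fixed energy.

\subsection{Transfer matrices and Lyapunov exponents}\label{sec_lyap}

A \emph{solution at energy $E$} is a function $u\in H^2_{\mathrm{loc}}(\R,\R^N)$ with $-u''+V_\omega u=Eu$. Real solutions suffice because $V_\omega$ is real. We put $U(t)=(u(t),u'(t))\in\R^{2N}$ and define the transfer matrices by $U(t)=T_E(t,s)U(s)$. They belong to the group $\SpN$ of real matrices preserving the form $(v,Jw)$, where $J=\bigl(\begin{smallmatrix}0&-I_N\\ I_N&0\end{smallmatrix}\bigr)$. The matrices $T_E(\ell(k+1),\ell k)$, $k\in\Z$, are \emph{i.i.d.} The \emph{F\"urstenberg group} $G(E)$ is the closed group generated by the support of their law.

A subspace $F\subset\R^{2N}$ is \emph{Lagrangian} if $F^\perp=JF$. These subspaces form a compact set $\mathcal L$, on which $\SpN$ acts transitively. Let $L_p\subset\wedge^p\R^{2N}$ be the span of the vectors $ge_1\wedge\dots\wedge ge_p$, $g\in\SpN$. A subset $G$ of $\SpN$ is \emph{$p$-contracting} if $\wedge^pg_n/\|\wedge^pg_n\|$ tends to a matrix of rank one for some sequence $g_n\in G$. It is \emph{$L_p$-strongly irreducible} if it preserves no finite union of non-zero proper subspaces of $L_p$.

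We use the following classical result, which comes from the work of F\"urstenberg and of Guivarc'h and Raugi.

\begin{thm}[{\cite[Proposition A.IV.3.4]{BL85}}, case $p=N$]\label{thm_BL}
Let $S_n=g_n\cdots g_1$ be a product of bounded \emph{i.i.d.} matrices in $\SpN$. Define the Lyapunov exponents by $\gamma_1+\dots+\gamma_p=\lim\frac1n\E\log\|\wedge^pS_n\|$. Suppose that the closed group generated by the support of the law of $g_1$ is $N$-contracting and $L_N$-strongly irreducible. Then $\gamma_N>\gamma_{N+1}=-\gamma_N$, and for each non-zero $\xi\in L_N$,
$$\lim_{n\to\infty}\tfrac1n\,\E\log|(\wedge^NS_n)\xi|=\gamma_1+\dots+\gamma_N.$$
\end{thm}

This is the form given in \cite[Proposition 1]{Bou07}.\footnote{The hypotheses are often placed on the generated semigroup $\Gamma$ instead of the group. This makes no difference. The stabilizer of a finite union of subspaces is a closed group, so strong irreducibility passes to $\Gamma$. The Zariski closure of $\Gamma$ is a group, and a real irreducible semigroup is contracting if its Zariski closure is (\cite{GM89}, \cite[Lemma 6.23]{BQ16}). One applies this on $L_N$. By the Cartan decomposition, $\wedge^Ng$ and its restriction to $L_N$ have the same two largest singular values, so contraction on $L_N$ is the same as $N$-contraction.} It contains no rate of convergence and no uniformity.

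The dilation $t\mapsto\ell t$ turns $\ell^2\Ho$ into an operator of the form (\ref{model}) with $\ell=1$, and it conjugates the F\"urstenberg groups by the symplectic matrix $\diag(\ell^{-1/2}I_N,\ell^{1/2}I_N)$. So, in proving Theorem \ref{thm_exp}, \emph{we take $\ell=1$ and fix an interval $I$ satisfying its hypothesis}. The letters $C,c$ denote positive constants which depend only on $I$ and on the model, and which may change from line to line. For $k\in\Z$, let $\chi_k$ be the indicator function of $[k,k+1]$.

Put $\kappa=2+M+\max_{E\in I}|E|$. For $E\in I$, the matrix of the first order system satisfied by $U$ has norm at most $\kappa-1$. Gronwall's lemma and Duhamel's formula give, for $E,E'\in I$,
\begin{equation}\label{eq_gronwall}
\|T_E(t,s)\|\leq\ee^{\kappa|t-s|},\qquad\|T_E(t,s)-T_{E'}(t,s)\|\leq\ee^{\kappa|t-s|}|E-E'|.
\end{equation}
Every solution at an energy $E\in I$ also satisfies
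\begin{equation}\label{eq_local}
C^{-1}|U(k)|\leq\|\chi_ku\|\leq C|U(k)|.
\end{equation}
The upper bound follows from (\ref{eq_gronwall}). The lower bound follows from the Sobolev inequality $|U(k)|\leq C(\|\chi_ku\|+\|\chi_ku''\|)$ and from $u''=(V_\omega-E)u$.

\subsection{Expansion of Lagrangian subspaces}

For $T\in\SpN$ and $F\in\mathcal L$, let
$$\tau(T,F)=\min\{|Tv| : v\in F,\ |v|=1\}.$$
This function is continuous, and
\begin{equation}\label{eq_super}
\tau(ST,F)\geq\tau(S,TF)\,\tau(T,F).
\end{equation}

\begin{lem}\label{lem_lagr}
There is $a\in(0,1)$ such that, for all $E\in I$, $F\in\mathcal L$ and integers $n\geq0$,
$$\PP\big(\tau(T_E(n,0),F)<\ee^{an}\big)\leq3\ee^{-an}.$$
\end{lem}

\begin{proof}
Write $T=T_E(n,0)$ and $\tau_n=\tau(T,F)$. By (\ref{eq_gronwall}), $|\log\tau_n|\leq\kappa n$. Let $\xi\in L_N$ be the exterior product of an orthonormal basis of $F$. The $N$ singular values of $T|_F$ have product $|(\wedge^NT)\xi|$, and the smallest one is $\tau_n$. Hence
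$$\tau_n\geq|(\wedge^NT)\xi|\,\big/\,\|\wedge^{N-1}T\|,$$
and Theorem \ref{thm_BL} gives $\liminf\frac1n\E\log\tau_n\geq\gamma_N(E)>0$. The open sets $\{(E,F):\E\log\tau_j>1\}$, $j\geq1$, therefore cover the compact space $I\times\mathcal L$. So there is an integer $q$ such that each pair $(E,F)$ has an index $j\in\{1,\dots,q\}$ with $\E\log\tau_j>1$.

Put $s=1/(2\kappa^2q^2)$. Since $\ee^{-z}\leq1-z+z^2$ for $|z|\leq1$, this index satisfies
$$\E\,\tau_j^{-s}\leq1-s+s^2\kappa^2q^2\leq\ee^{-s/2}.$$
Let $\alpha_n=\sup_{E,F}\E\,\tau_n^{-s}$. For $n\geq q$, apply (\ref{eq_super}) to $T_E(n,j)T_E(j,0)$. The two factors are independent, so
$$\alpha_n\leq\ee^{-s/2}\max_{1\leq j\leq q}\alpha_{n-j}.$$
For $n<q$ we have $\alpha_n\leq\ee^{s\kappa q}\leq\ee^{1/2}$. By induction, $\alpha_n\leq3\ee^{-sn/(2q)}$ for all $n$. With $a=s/(4q)$, Markov's inequality gives $\PP(\tau_n<\ee^{an})\leq3\ee^{san-2an}\leq3\ee^{-an}$.
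\end{proof}

\subsection{Barriers}

From now on, $b=a^2/(2\kappa)$.

\begin{defi}
Let $E\in I$ and let $n\geq1$ be an integer. A point $x\in\Z$ is an \emph{$(n,E)$-barrier} if
$$\max_{k\in\Z,\ |k-x|\leq n}|T_E(k,x)v|\geq2\ee^{bn}|v|\qquad\text{for all }v\in\R^{2N}.$$
\end{defi}

This event depends only on the potential in $(x-n,x+n)$. By (\ref{eq_gronwall}), if $x$ is an $(n,E')$-barrier and $E\in I$ satisfies $|E-E'|\leq\ee^{-\kappa n}$, then every solution at energy $E$ satisfies
\begin{equation}\label{eq_barrier}
|U(x)|\leq\ee^{-bn}\max_{|k-x|\leq n}|U(k)|.
\end{equation}

\begin{lem}\label{lem_barrier}
There is $n_0$ such that, for all $n\geq n_0$, $E\in I$ and $x\in\Z$,
$$\PP\big(x\text{ is not an }(n,E)\text{-barrier}\big)\leq\ee^{-bn}.$$
\end{lem}

\begin{proof}
We may take $x=0$. Fix $F_0\in\mathcal L$ and put
$$m=\lfloor an/\kappa\rfloor\leq n,\qquad A=T_E(0,-n),\qquad B=T_E(m,0),\qquad F=AF_0.$$
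The Lagrangian subspace $F$ is independent of $B$. By Lemma \ref{lem_lagr}, with probability at least $1-6\ee^{-am}$,
$$\tau(A,F_0)\geq\ee^{an}\qquad\text{and}\qquad\tau(B,F)\geq\ee^{am}.$$
Assume these two bounds. Let $v\in\R^{2N}$ and $R=\max(|A^{-1}v|,|Bv|)$. Decompose $v$ orthogonally as $v=f+Jh$ with $f,h\in F$. As $A^{-1}$ is symplectic and $A^{-1}h\in F_0$,
$$|h|^2=(v,Jh)=(A^{-1}v,JA^{-1}h)\leq R\,\ee^{-an}|h|.$$
Thus $|h|\leq R\ee^{-an}$. Since $\|B\|\leq\ee^{\kappa m}\leq\ee^{an}$,
$$\ee^{am}|f|\leq|Bf|\leq|Bv|+\|B\|\,|h|\leq2R.$$
It follows that $|v|\leq3R\ee^{-am}$. Finally $am\geq2bn-1$. So as soon as $\ee^{bn}\geq6\ee$, we have both $R\geq2\ee^{bn}|v|$ and $6\ee^{-am}\leq\ee^{-bn}$.
\end{proof}

\section{A two-point estimate}\label{sec_two}

We now pass from one energy to all the energies of $I$ at once. For an interval $\Lambda$ with integer endpoints, let $H_\Lambda$ be the restriction of $\Ho$ to $\Lambda$ with Dirichlet conditions. Put $E_+=1+\max I$. We need a standard bound on the number of states.

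\begin{lem}\label{lem_trace}
For every $\omega$ and $k$, we have $\|\chi_k\Pi_\omega(I)\|_2^2\leq C$. Moreover, $H_\Lambda$ has at most $C|\Lambda|$ eigenvalues in $(-\infty,E_+]$.
\end{lem}

\begin{proof}
Let $H'$ be $\Ho$ or $H_\Lambda$, and extend functions of $H_\Lambda$ by zero outside $\Lambda$. Comparison of quadratic forms gives
$$\mathbf 1_{(-\infty,E_+]}(H')\leq C(H'+M+1)^{-1}\leq C\Big(-\frac{\dd^2}{\dd t^2}+1\Big)^{-1}.$$
The last resolvent is taken on the whole line and has kernel $\frac12\ee^{-|t-s|}I_N$. Hence $\tr(\chi_k\mathbf 1_{(-\infty,E_+]}(H')\chi_k)\leq C$. This gives the first claim, and the second follows by summing over $k$.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{prop_two}
There are $c_0>0$ and $d_0$ with the following property. For all $x,y\in\Z$ with $d=|x-y|\geq d_0$, there is an event $\Omega_{x,y}$ of probability at least $1-\ee^{-c_0d}$ on which every solution $u$, at every energy $E\in I$, satisfies
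\begin{equation}\label{eq_two}
\|\chi_xu\|\,\|\chi_yu\|\leq\ee^{-c_0d}\sum_{|k-x|\leq2d}\|\chi_ku\|^2.
\end{equation}
\end{prop}

\begin{proof}
Fix an integer $r$ with $rb\geq\kappa+b$, and put
$$n=\Big\lfloor\frac d{4r}\Big\rfloor,\qquad m=\Big\lfloor\frac{bn}{2\kappa}\Big\rfloor,\qquad\Lambda=[x-2rn,x+2rn].$$
For large $d$ we have $\max(n_0,cd)\leq m\leq n/2$. Since $2rn\leq d/2$ and $m\leq d/8$, the intervals $\Lambda$ and $[y-m,y+m]$ are disjoint.

\smallskip
\noindent\textbf{Step 1. Barriers on both sides of $x$.} Choose a set $\mathcal E\subset I$ of at most $C\ee^{\kappa n}$ energies such that each point of $I$ is within $\ee^{-\kappa n}$ of $\mathcal E$. Let $\Omega_1$ be the event that, for every $E'\in\mathcal E$, each of the two sets
$$\{x-2jn:1\leq j\leq r\},\qquad\{x+2jn:1\leq j\leq r\}$$
contains an $(n,E')$-barrier. For fixed $E'$, the barrier events at the $r$ points of either set are independent. By Lemma \ref{lem_barrier},
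$$\PP(\Omega_1^c)\leq C\ee^{\kappa n}\ee^{-rbn}\leq C\ee^{-bn}.$$

\smallskip
\noindent\textbf{Step 2. A barrier at $y$.} For $\lambda\in\R$, let $\hat\lambda$ be the point of $I$ nearest to $\lambda$. Let $\Omega_2$ be the event that $y$ is an $(m,\hat\lambda)$-barrier for every eigenvalue $\lambda\leq E_+$ of $H_\Lambda$. There are at most $Cd$ such eigenvalues by Lemma \ref{lem_trace}, and they are independent of the potential in $(y-m,y+m)$. Conditioning on the potential in $\Lambda$ and using Lemma \ref{lem_barrier}, we get
$$\PP(\Omega_2^c)\leq Cd\,\ee^{-bm}.$$

\smallskip
\noindent\textbf{Step 3. The inequality.} Let $\omega\in\Omega_{x,y}:=\Omega_1\cap\Omega_2$. Let $u\neq0$ be a solution at an energy $E\in I$, normalized by $\max_{|k-x|\leq2d}|U(k)|=1$. By Step 1 and (\ref{eq_barrier}), there are integers $x_\pm\in\Lambda$ with $x_-\leq x-2$, $x_+\geq x+2$ and $|U(x_\pm)|\leq\ee^{-bn}$.

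Take a smooth function $\theta$ which vanishes outside $[x_-,x_+]$, equals $1$ on $[x_-+1,x_+-1]$, and satisfies $|\theta'|+|\theta''|\leq C$. Then $\theta u$ is in the domain of $H_\Lambda$, and
$$(H_\Lambda-E)(\theta u)=-\theta''u-2\theta'u'.$$
The right side is supported within distance $1$ of the points $x_\pm$, so its norm is at most $C\ee^{-bn}$ by (\ref{eq_gronwall}). As $\|\theta u\|\geq\|\chi_xu\|$, the spectral theorem gives
$$\dist(E,\sigma(H_\Lambda))\,\|\chi_xu\|\leq C\ee^{-bn}.$$
If the distance is at least $\ee^{-bn/2}$, then $\|\chi_xu\|\leq C\ee^{-bn/2}\leq C\ee^{-bm}$. Otherwise, $H_\Lambda$ has an eigenvalue $\lambda\leq E_+$ with
$$|E-\hat\lambda|\leq|E-\lambda|<\ee^{-bn/2}\leq\ee^{-\kappa m},$$
and Step 2 and (\ref{eq_barrier}) give $|U(y)|\leq\ee^{-bm}$.

In both cases (\ref{eq_local}) yields $\|\chi_xu\|\,\|\chi_yu\|\leq C\ee^{-bm}$. By (\ref{eq_local}) and the normalization, the sum in (\ref{eq_two}) is bounded below by a positive constant. Since $m\geq cd$, both the inequality and the probability bound hold with $c_0$ small and $d_0$ large.
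\end{proof}

\section{Localization properties}\label{sec_loc}

\subsection{Proof of Theorems \ref{thm_main} and \ref{thm_exp}}\label{sec_proof}

We use the Shnol--Berezanskii lemma on generalized eigenfunctions, see \cite[Section C5]{Si82}. We recall the usual proof to make clear that it covers matrix potentials. Let $W$ be the multiplication by $\langle t\rangle^{-1}$.

\begin{lem}\label{lem_shnol}
For every $\omega$ there is a Borel set $S\subset I$ with $\Pi_\omega(I\setminus S)=0$ such that, at each energy $E\in S$, there is a solution $u\neq0$ with $Wu\in L^2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_trace}, $\rho(B)=\tr(W\Pi_\omega(B)W)$ is a finite measure on $I$. It has the same null sets as $\Pi_\omega$. The Radon--Nikodym theorem gives $W\Pi_\omega(B)W=\int_BA(E)\,\dd\rho(E)$, with operators $A(E)\geq0$ of trace $1$. For a test function $\varphi$ and any Borel set $B\subset I$,
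$$\int_BA(E)W^{-1}(\Ho-E)\varphi\,\dd\rho(E)=W\Pi_\omega(B)\Ho\varphi-W\Ho\Pi_\omega(B)\varphi=0.$$
So the integrand vanishes outside a $\rho$-null set, which by separability can be chosen independent of $\varphi$. For the remaining $E$, each function $W^{-1}A(E)g$, $g\in L^2$, solves the equation in the sense of distributions, and hence lies in $H^2_{\mathrm{loc}}$. Since $A(E)\neq0$, the real or imaginary part of one of these functions is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exp}]
Each $\mathbf 1_x$ is dominated by a sum of three neighbouring $\chi_k$. It is therefore enough to prove both statements with $\chi_x,\chi_y$ in place of $\mathbf 1_x,\mathbf 1_y$, for $x,y\in\Z$.

(i) By the Borel--Cantelli lemma, almost every $\omega$ lies in $\Omega_{0,y}$ for all large $|y|$. Fix such an $\omega$, and let $u\neq0$ be a solution at an energy $E\in I$ with $Wu\in L^2$. For large $|y|$, (\ref{eq_two}) gives
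$$\|\chi_0u\|\,\|\chi_yu\|\leq Cy^2\ee^{-c_0|y|}\|Wu\|^2.$$
Since $U(0)\neq0$, we have $\|\chi_0u\|>0$ by (\ref{eq_local}). Hence $\|\chi_yu\|\leq C_{\omega,u}\,\ee^{-c_0|y|/2}$ for all $y$. In particular $u$ and $u''$ are in $L^2$, and $E$ is an eigenvalue. The set $S$ of Lemma \ref{lem_shnol} thus consists of eigenvalues. So it is countable, and $\Pi_\omega(I)=\sum_{E\in S}\Pi_\omega(\{E\})$. The decay estimate applies to the real and imaginary parts of any eigenfunction with eigenvalue in $I$.

(ii) By (i), the range of $\Pi_\omega(I)$ almost surely has an orthonormal basis $(\psi_j)$ of eigenfunctions, which we choose real. Expanding in this basis, we find
$$\sup_{|f|\leq1}\|\chi_x\Pi_\omega(I)f(\Ho)\chi_y\|_2\leq Q:=\sum_j\|\chi_x\psi_j\|\,\|\chi_y\psi_j\|.$$
(The supremum is measurable, since it can be restricted to a fixed countable set of continuous functions.) By Lemma \ref{lem_trace}, $\sum_j\|\chi_k\psi_j\|^2\leq C$ for every $k$. The Cauchy--Schwarz inequality gives $Q\leq C$, which settles the case $d=|x-y|<d_0$. If $d\geq d_0$, summing (\ref{eq_two}) over $j$ gives $Q\leq Cd\,\ee^{-c_0d}$ on $\Omega_{x,y}$. The expectation in (ii) is therefore at most
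$$Cd^2\ee^{-2c_0d}+C\,\PP(\Omega_{x,y}^c)\leq C\ee^{-c_0d},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Apply Theorem \ref{thm_exp} to a compact interval $I'\subset\tilde I$ whose interior contains $I$. Part (i) gives (EL) in this interior. Part (ii) gives (SSEHSKD), because the indicator function of $K\subset I'$ can be absorbed into $f$. For (SDL) we may again take $\ell=1$. If $\psi$ is supported in $[-L,L]$ with $L$ an integer, the Cauchy--Schwarz inequality gives
$$\big\|\langle\cdot\rangle^{n/2}\Pi_\omega(I')f(\Ho)\psi\big\|^2\leq C_n\|\psi\|^2\sum_{x\in\Z}\sum_{|y|\leq L}\langle x\rangle^n\|\chi_x\Pi_\omega(I')f(\Ho)\chi_y\|_2^2.$$
By part (ii), the supremum of the right side over $|f|\leq1$ has finite expectation. It remains to take $f(E)=\mathbf 1_K(E)\ee^{-\ii tE}$.
\end{proof}

\subsection{Application to the operator $\Hl$}\label{sec_example}

The example $\Hl$ of \cite{Bou09} is the operator (\ref{model}) whose potential on $(\ell n,\ell(n+1))$ is the constant matrix $M_{\omega^{(n)}}$, where
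$$M_\varepsilon=V_0+\diag(c_1\varepsilon_1,\dots,c_N\varepsilon_N).$$
Here the $c_i$ are non-zero real numbers, and $(V_0)_{ij}$ is $1$ if $|i-j|=1$ and $0$ otherwise. The $\omega_i^{(n)}$ are \emph{i.i.d.}, and the support of their law is bounded and contains $0$ and $1$.

By \cite[Theorem 2.1]{BG03}, the identity of $\SpN$ has a neighbourhood $\mathcal O$, on which $\log$ is a diffeomorphism, such that elements of $\mathcal O$ generate a dense subgroup whenever their logarithms generate the Lie algebra $\spN$. Let $\dO$ be the radius, in operator norm, of the largest open ball about $0$ contained in $\log\mathcal O$. Let $\lambda_{\min}$ and $\lambda_{\max}$ be the smallest and largest of the eigenvalues of the $M_\varepsilon$, $\varepsilon\in\{0,1\}^N$, and let $\delta_0=(\lambda_{\max}-\lambda_{\min})/2$.

\begin{cor}[{\cite[Theorem 2(i)]{Bou09}}]
Suppose that $\ell<\min(1,\dO/\delta_0)$. Then $\Hl$ has (EL), (SDL) and (SSEHSKD) in every open interval $I\subset[\lambda_{\max}-\dO/\ell,\lambda_{\min}+\dO/\ell]$ which meets $\Sigma$.
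\end{cor}

\begin{proof}
Exhausting $I$ by compact intervals, it suffices to check the hypothesis of Theorem \ref{thm_exp} at each $E\in I$. We follow the strategy of \cite{Bou09}. For $S$ symmetric and $A$ arbitrary, put
$$X(S)=\begin{pmatrix}0&S\\0&0\end{pmatrix},\qquad Y(S)=\begin{pmatrix}0&0\\S&0\end{pmatrix},\qquad Z(A)=\begin{pmatrix}A&0\\0&-{}^tA\end{pmatrix}.$$
For $\varepsilon\in\{0,1\}^N$, the group $G(E)$ contains $T_\varepsilon=\exp(\ell X_\varepsilon)$, where $X_\varepsilon=X(I_N)+Y(M_\varepsilon-E)$.

Let $\mathfrak a$ be the Lie algebra generated by the $X_\varepsilon$. Taking differences, $Y(D)\in\mathfrak a$ for all diagonal $D$. Then $\mathfrak a$ contains $[X_0,Y(I_N)]=Z(I_N)$ and $\frac12[Z(I_N),X_0]=X(I_N)-Y(V_0-E)$, hence also $X(I_N)$ and $Y(V_0)$. We have
$$[X(S),Y(S')]=Z(SS'),\quad[Y(S'),Z(S)]=Y(S\circ S'),\quad[Z(S),X(I_N)]=2X(S),$$
where $S\circ S'=SS'+S'S$. By the first two relations, the space $\{S:Y(S)\in\mathfrak a\}$ is stable under $\circ$. Let $e_{ij}$ be the matrix units and $S_{ij}=e_{ij}+e_{ji}$. Since $e_{ii}\circ(e_{i+1,i+1}\circ V_0)=S_{i,i+1}$, and $S_{ij}\circ S_{jk}=S_{ik}$ for distinct $i,j,k$, this space contains every symmetric matrix. The relations then put all $X(S)$ and all $Z(A)$ in $\mathfrak a$. Thus $\mathfrak a=\spN$.

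For $E\in I$ we have $\|M_\varepsilon-E\|<\dO/\ell$. If $\ell<\dO$, then $\|\ell X_\varepsilon\|<\dO$, and so $G(E)=\SpN$. This group is $N$-contracting. It is connected and irreducible on $L_N$, hence $L_N$-strongly irreducible.

If $\ell\geq\dO$, then $\delta_0<1$. This forces $N=1$, because for $N\geq2$ the matrix $V_0$ has an eigenvalue $\geq1$ and an eigenvalue $\leq-1$. Now $\ell<1$ and $|M_\varepsilon-E|<1$, so $T_\varepsilon$ and $T_\varepsilon^2$ have the form $\alpha I_2+\beta X_\varepsilon$ with $\beta\neq0$. The matrices $X_0$ and $X_1$ do not commute and have no common eigenvector. Thus $G(E)\subset\mathrm{SL}_2(\R)$ is non-abelian, hence non-compact, hence $1$-contracting. A finite invariant set of three or more lines would make $G(E)$ finite. An invariant set of one or two lines would give a common eigenvector of $T_0^2$ and $T_1^2$. So $G(E)$ is strongly irreducible.
\end{proof}

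The other case treated in \cite{Bou09} is $N=2$, $\ell=1$, and it rests on \cite[Proposition 2]{Bou07}. That result, stated for $c_1=c_2=1$, gives $G(E)=\mathrm{Sp}_2(\R)$ for all $E>2$ outside a discrete set. Theorems \ref{thm_main} and \ref{thm_exp} then apply to every compact interval of such energies which meets $\Sigma$.

\end{document}
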